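# On Querying Guarded Two-Variable Logics with Arithmetic and Nominals

Claude

*Autonomous unpublished manuscript*

## Abstract

The guarded two-variable fragment can be equipped with linear constraints on the number of neighbours of an element, and on the number of elements in the whole structure. As long as no constraint mixes the two kinds of counts, finite satisfiability is decidable. Conjunctive query entailment was known to be decidable only under restrictions that exclude nominals, that is, constants.

We settle the general case. Entailment is undecidable already for $\mathcal{ALCOI}$ with the quantifier "exactly half of the successors", with a fixed ontology and a fixed query. Together with ordinary counting, any Presburger quantifier that goes beyond threshold and modulo counting has the same effect. We also obtain a dichotomy: finite entailment of a fixed union of conjunctive queries is decidable if and only if the query is acyclic up to equivalence. Finally, all queries become decidable if the global constraints are closed under scaling, or if inverse roles are dropped. In the latter case the problem is 2ExpTime-complete.

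## 1 Introduction

An ontology is usually combined with a database, and one asks whether a query holds in all models of both. This problem has been studied thoroughly for logics that compare a count with a fixed number. Conjunctive query entailment is decidable for the guarded two-variable fragment with counting [16]. Over arbitrary models it is also decidable for $\mathcal{ALCOIQ}$, the description logic with nominals, inverse roles and counting that underlies OWL [18].

Many natural rules compare two counts. One may require that at least half of the reviewers of each paper are external and that the conference has exactly one chair, and then ask whether some reviewer must have supervised an author. The first rule is a *local* Presburger constraint and the second is a *global* one.

Baader, Bednarczyk and Rudolph [2] proved that querying is undecidable if one constraint may mix local and global counts. They proved it decidable without inverse roles and with restricted global constraints, which cannot express nominals, and they left open the effect of inverse roles. Bednarczyk, Orłowska, Pacanowska and Tan [4] handled inverse roles in the absence of global constraints. Recently, Benedikt, Lu, Perry and Tan [6] showed that finite *satisfiability* is decidable with inverse roles and arbitrary unmixed constraints. To our knowledge, query entailment under arbitrary unmixed constraints has remained open, with or without inverse roles.

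**Our results.** We answer the question in both cases. With inverse roles the problem is undecidable (Theorem 8). It suffices to have $\mathcal{ALCOI}$, one role, one nominal and the quantifier "exactly half". The ontology and a three-variable query are fixed, and only the database varies. The result holds over finite, finitely branching and arbitrary models. Over finite and finitely branching models, it also holds for $\mathcal{ALCOIQ}$ extended with any Presburger quantifier that is not a Boolean combination of threshold and modulo tests.

We then locate the boundary for finite entailment.

- In the guarded two-variable setting, *every* cyclic union of conjunctive queries is undecidable and every acyclic one is decidable (Corollary 11).
- All queries are decidable if the global constraints survive scaling (Theorem 10). Global percentages and the restricted constraints of [2] do so, while nominals do not.
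- Without inverse roles the problem is 2ExpTime-complete, even with nominals and arbitrary global constraints (Theorem 12).

Our starting point is the observation of [4] that the 50% quantifier expresses equicardinality: exchange one set for another inside a half, and check that the result is still a half. There it yields undecidability in the presence of a universal relation, which our ontologies cannot state. The new step is to force an almost complete relation, one element at a time. An element with $n-1$ neighbours in a set of size $n$ has exactly one non-neighbour there. A forbidden triangle makes it hand $n$ tokens to that non-neighbour, and equicardinality then gives the receiver $n-1$ neighbours of its own. Our positive results use the other tools of [4]: splitting vectors into offsets and periods, merging copies of elements, and covers of high girth.

**Related works.** Local Presburger constraints entered description logics with $\mathcal{ALCSCC}$ [1]. The complexity of satisfiability for their two-variable guarded version is determined in [7, 12], and ultimately periodic counting is studied in [5]. The undecidability proofs for querying in [2, 17] rely on negated roles or on mixed constraints, and we have neither. Nominals, inverses and functionality were combined with queries to obtain a co-N2ExpTime lower bound in [9].

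Forest-shaped countermodels with edges back to nominals are standard for logics without inverses [8, 10], and we adapt them in Section 4. The use of cores in Section 3.3 is a familiar device from the study of homomorphism problems, see e.g. [11].

## 2 Preliminaries

Signatures consist of unary and binary predicates. The *1-type* of an element is the set of unary predicates that it satisfies. The *Gaifman graph* of a structure joins two distinct elements if they occur together in a fact. The *girth* of the structure is the length of a shortest cycle in this graph.

### 2.1 Logics

We write $\mathrm{GF}^2$ for the guarded two-variable fragment with equality. The logic $\mathrm{GF}^2_{pres}$ of [4] extends it with *local constraints*

$$\sum_i \lambda_i\cdot\#_y[\theta_i(x,y)]\ \circledast\ \delta .$$

Each $\theta_i$ has a guard $R(x,y)$ or $R(y,x)$ as a conjunct, and $\#_y[\theta_i]$ is the number of elements $y$ satisfying it. The integers $\lambda_i,\delta$ are written in binary, and $\circledast$ is a comparison or a congruence. A *global constraint* has the same form, but its terms are the numbers $|\psi|$ of all elements satisfying a $\mathrm{GF}^2_{pres}$ formula $\psi(x)$.

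An *ontology* is a sentence $\forall x\,\varphi(x)\wedge\Gamma$, where $\varphi$ is in $\mathrm{GF}^2_{pres}$ and $\Gamma$ is a Boolean combination of global constraints. A *nominal* is a predicate $O$ for which $\Gamma$ asserts $|O|=1$.

**Theorem 1 ([6]).** *It is decidable whether an ontology has a finite model.*

The statement in [6] is for loop-free structures and has no congruences. Loops can be recorded by unary predicates. To obtain the residue of a count modulo $d$, use fresh predicates to split the counted edges or elements into $d$ classes of equal size and a remainder smaller than $d$.

We use three kinds of restricted ontologies.

- In $\mathcal{ALCOI}$, formulae are built from unary atoms by Boolean connectives, $\exists y\,(R(x,y)\wedge\psi(y))$ and $\exists y\,(R(y,x)\wedge\psi(y))$. The only global constraints are nominals. The logic $\mathcal{ALCOIQ}$ also allows $\exists^{\ge k}$ in place of $\exists$.
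- An ontology is *scalable* if $\Gamma$ stays true whenever the values of all its terms are multiplied by the same positive integer.
- An ontology is *forward* if its formulae are built from unary atoms by Boolean connectives and local constraints, where each $\theta_i$ is a Boolean combination of atoms $R(x,y)$ and forward formulae in $y$, with a guard $R(x,y)$. The part $\Gamma$ is otherwise unrestricted. This corresponds to $\mathcal{ALCSCC}$ with the extended cardinality constraints of [2].

### 2.2 Queries

A *database* is a finite set of ground atoms over individual names. A *conjunctive query* (CQ) is an existentially closed conjunction of relational atoms, and a UCQ is a disjunction of CQs. We view a CQ as a structure, so its *matches* are homomorphisms.

A *countermodel* for an ontology $\Phi$, a database $\mathcal D$ and a UCQ $Q$ is a model of $\Phi$ and $\mathcal D$ in which $Q$ has no match. The query is *(finitely) entailed* if there is no (finite) countermodel. A UCQ is *acyclic* if it is equivalent to a union of CQs whose Gaifman graphs are forests, and *cyclic* otherwise.

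### 2.3 Semi-linear sets

The following decomposition into an offset and a periodic part comes from Pottier's bound [15] on minimal solutions, applied to the matrix $(A\mid -\bar c)$.

**Proposition 2.** *Let $A\bar x=\bar c$ be a system of $m$ equations with integer coefficients, and let $s$ be the largest sum of absolute values in a row of $(A\mid\bar c)$. Every solution over $\mathbb N$ has the form $\bar b+\bar p$, where $\bar b,\bar p$ are vectors over $\mathbb N$ with $A\bar b=\bar c$, $A\bar p=\bar 0$ and $\|\bar b\|_1\le(1+s)^m$.*

Call a Presburger-definable set $S\subseteq\mathbb N^k$ *periodic* if there are $t$ and $d\ge1$ such that adding $d$ to a coordinate larger than $t$ never changes membership in $S$. These sets are exactly the Boolean combinations of threshold and modulo tests on single coordinates. For example, $u_1\le u_2$ and $u_1+u_2=3u_3$ are not periodic.

## 3 Negative results

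We fix a binary predicate $E$. In this section, successors and predecessors are taken along $E$. A structure is *finitely branching* if every element has finitely many successors. We write $\#[A]$ for the number of successors of $x$ that satisfy $A$.

The formula $\mathrm{Half}[A]$ states that $\#[A]=\#[\neg A]$. It is the local 50% quantifier of [4]. For $S\subseteq\mathbb N^k$, the formula $\mathsf S[A_1,\dots,A_k]$ states that $(\#[A_1],\dots,\#[A_k])\in S$.

### 3.1 Expressing equicardinality

A *balance condition* is a sentence $\forall x\,(\alpha(x)\to\#[A]=\#[B])$, where $\alpha,A,B$ are built from unary predicates by $\wedge$ and $\vee$. A *padding* of a $\sigma$-structure adds finitely many elements. Each of them is a successor of one old element, and may satisfy only unary predicates from outside $\sigma$.

**Lemma 3.** *Let $\beta$ be a conjunction of balance conditions over $\sigma$. There is a sentence $\beta^*$ such that every finitely branching model of $\beta^*$ satisfies $\beta$, and every finite model of $\beta$ has a padding that satisfies $\beta^*$. Besides Boolean combinations of unary predicates, $\beta^*$ may be chosen to use*

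1. *only $\mathrm{Half}$, or*
2. *only threshold counting and $\mathsf S$, for any given Presburger-definable $S$ that is not periodic.*

*Proof.* We state that a fresh predicate $\mathrm{Pad}$ excludes all unary predicates of $\sigma$, and that all other fresh predicates imply $\mathrm{Pad}$.

(1) For each condition take a fresh predicate $P$ and write

$$\forall x\ \big(\alpha(x)\to \mathrm{Half}[A\vee P]\wedge\mathrm{Half}[B\vee P]\big).$$

As $P$ is disjoint from $A$ and $B$, this gives $\#[A]+\#[P]=\#[B]+\#[P]$. Conversely, take a finite model of $\beta$. If an element has $k$ successors, give it $k$ new ones in $\mathrm{Pad}$. For each condition that applies to it, put $k-\#[A]$ of them into the corresponding $P$.

(2) By quantifier elimination, $S$ is a Boolean combination of $r$ inequalities and of congruences whose moduli divide some $d$. Choose a coordinate and fix values $\bar w$ for the others. Call $u$ a *break* of $\bar w$ if changing the chosen coordinate from $u$ to $u+d$ changes membership in $S$. At a break some inequality changes its truth value, so $\bar w$ has at most $rd$ breaks. Since $S$ is not periodic, for some coordinate, say the first, arbitrarily large breaks occur.

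Let $m\ge1$ be the largest number such that, for every $t$, some $\bar w$ has $m$ breaks above $t$. Fix $t$ such that no $\bar w$ has $m+1$ breaks above $t$.

For each condition take fresh, pairwise disjoint predicates $X_2,\dots,X_k,Y_1,\dots,Y_m,Z$. At each element satisfying $\alpha$, require $\#[Z]=d$, $\#[Y_1]>t$ and $\#[Y_j]\ge1$ for all $j$. For $C\in\{A,B\}$ and $j\le m$, put $C_j=C\vee Y_1\vee\dots\vee Y_j$ and also require

$$\mathsf S[C_j,X_2,\dots,X_k]\ \leftrightarrow\ \neg\,\mathsf S[C_j\vee Z,X_2,\dots,X_k].$$

Then $\#[A_1]<\dots<\#[A_m]$ lists all breaks of $(\#[X_2],\dots,\#[X_k])$ above $t$, and so does $\#[B_1]<\dots<\#[B_m]$. Hence $\#[A_1]=\#[B_1]$, and so $\#[A]=\#[B]$.

Conversely, suppose that $\#[A]=\#[B]=a$. Choose $\bar w$ with breaks $u_1<\dots<u_m$ above $t+a$. Add $w_i$ successors in $X_i$, $d$ in $Z$, $u_1-a$ in $Y_1$, and $u_j-u_{j-1}$ in $Y_j$ for $j>1$. ∎

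From now on we use balance conditions freely. All our other sentences, and our queries, are unaffected by padding.

### 3.2 Undecidability proof

Fix a deterministic two-counter machine for which it is undecidable, given $m$, whether it reaches the state $s_{halt}$ from the counter values $(m,0)$ [13]. We add a state $s_{load}$ with two transitions. The transition $\mathit{load}$ increments the first counter and stays in $s_{load}$. The transition $\mathit{go}$ enters the initial state. We also add a third counter, which every transition increments.

We write a transition as $\tau=(s,I,\bar v,s')$. It leads from $s$ to $s'$, requires the counters in $I$ to be zero, and adds $\bar v\in\{-1,0,1\}^3$ to the counters, which must stay non-negative.

The intended model has a root $o$, which is the element of the nominal $O$, and two further sorts: *positions* and *tokens*. Each position and token has a *phase* $c\in\mathbb Z_4$, given by a predicate $\mathrm{Pos}_c$ or $\mathrm{Tok}_c$. For a position $x$ of phase $c$, let $\mathrm{In}(x)$ be its set of successors in $\mathrm{Tok}_{c-1}$, and $\mathrm{Out}(x)$ its set of successors in $\mathrm{Tok}_c$. These sets will encode the configurations before and after one transition.

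The ontology $\Phi$ consists of $|O|=1$ and the following sentences.

**($\varphi_{sort}$)** The predicates $O$, $\mathrm{Pos}_c$, $\mathrm{Tok}_c$ are pairwise disjoint. The predicates $\mathrm{Pos}$ and $\mathrm{Tok}$ are the unions over all phases, and $\mathrm{First}$ implies $\mathrm{Pos}_0$. Each position satisfies exactly one of the predicates $\mathrm{Halt}$ and $\mathrm{Do}_\tau$, where $\tau$ ranges over transitions. Each token satisfies at most one predicate $\mathrm{St}_s$, where $s$ ranges over states.

**($\varphi_{root}$)** The root is its own successor, and every position is both a successor and a predecessor of the root. At the root, $\#[\mathrm{First}]=\#[O]$ and $\#[\mathrm{Pos}_c]=\#[\mathrm{Tok}_3]$ for all $c$. Every successor of the root in $\mathrm{Tok}_3$ satisfies $\mathrm{St}_{s_{load}}$, satisfies none of $\mathrm{Cnt}_1,\mathrm{Cnt}_2,\mathrm{Cnt}_3$, and has a predecessor in $\mathrm{First}$.

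**($\varphi_{recv}$)** Every token of phase $c$ has a predecessor in $\mathrm{Pos}_{c+1}$.

**($\varphi_{step}$)** If a position $x$ of phase $c$ satisfies $\mathrm{Do}_\tau$ with $\tau=(s,I,\bar v,s')$, then:

- $\#[\mathrm{Tok}_{c-1}]=\#[\mathrm{Tok}_c]=\#[\mathrm{Pos}_{c+1}]+1$;
- $\#[\mathrm{Tok}_c\wedge\mathrm{Cnt}_j]=\#[\mathrm{Tok}_{c-1}\wedge\mathrm{Cnt}_j]+v_j$ for $j=1,2,3$;
- all tokens in $\mathrm{In}(x)$ satisfy $\mathrm{St}_s$, and none satisfies $\mathrm{Cnt}_j$ with $j\in I$;
- all tokens in $\mathrm{Out}(x)$ satisfy $\mathrm{St}_{s'}$.

**($\varphi_{halt}$)** If a position $x$ satisfies $\mathrm{Halt}$, then all tokens in $\mathrm{In}(x)$ satisfy $\mathrm{St}_{s_{halt}}$.

Every position has the root as a successor, so $\#[A]+1$ can be written as $\#[A\vee O]$. Thus all equations above are balance conditions, after moving a summand $-1$ to the other side. Everything else is in $\mathcal{ALCOI}$.

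The database $\mathcal D_m$ has names $a_0,\dots,a_m$ and $z_0,\dots,z_{m-1}$. Reading phases modulo 4, it contains

- $\mathrm{First}(a_0)$, $\mathrm{Do}_{go}(a_m)$, and $\mathrm{Pos}_t(a_t)$ for $t\le m$;
- $\mathrm{Do}_{load}(a_t)$, $\mathrm{Tok}_t(z_t)$, $E(a_t,z_t)$ and $E(a_{t+1},z_t)$ for $t<m$.

The query is

$$q_\triangle:=\exists xyz\ \mathrm{Pos}(x)\wedge\mathrm{Pos}(y)\wedge\mathrm{Tok}(z)\wedge E(x,y)\wedge E(x,z)\wedge E(y,z).$$

A *triangle* is a match of $q_\triangle$ in which the phase of $y$ is one more than the phase of $x$. A position is *active* if it does not satisfy $\mathrm{Halt}$. The sentence $\varphi_{root}$ immediately gives the next fact.

**Fact 4.** *In a finitely branching model of $\Phi$ there is exactly one element in $\mathrm{First}$, and all four sets $\mathrm{Pos}_c$ have the same finite size $n\ge1$. The root has exactly $n$ successors in $\mathrm{Tok}_3$.*

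The following lemma is the heart of the reduction.

**Lemma 5.** *Let $x$ be an active position of phase $c$ in a finitely branching model of $\Phi$ without triangles. Then $|\mathrm{In}(x)|=|\mathrm{Out}(x)|\le n$. If these sets have size $n$, then exactly one $y\in\mathrm{Pos}_{c+1}$ is a predecessor of a token in $\mathrm{Out}(x)$, and $\mathrm{Out}(x)\subseteq\mathrm{In}(y)$.*

*Proof.* By $\varphi_{step}$, both sets have size $k+1$, where $k$ is the number of successors of $x$ in $\mathrm{Pos}_{c+1}$. In particular $\mathrm{Out}(x)$ is non-empty. By $\varphi_{recv}$, each of its tokens has a predecessor in $\mathrm{Pos}_{c+1}$. No such predecessor is a successor of $x$, since there are no triangles. Hence $k\le n-1$.

If $k=n-1$, then only one $y\in\mathrm{Pos}_{c+1}$ fails to be a successor of $x$. All these predecessors are therefore equal to $y$. ∎

A set of $n$ tokens *describes* the configuration $(s;k_1,k_2,k_3)$ if all its members satisfy $\mathrm{St}_s$ and exactly $k_j$ of them satisfy $\mathrm{Cnt}_j$.

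**Lemma 6.** *If $\Phi$ and $\mathcal D_m$ have a finitely branching model without triangles, then the machine halts on $m$.*

*Proof.* We construct positions $p_t$ of phase $t \bmod 4$ and sets $T_t\subseteq\mathrm{In}(p_t)$ of size $n$, such that $T_0,T_1,\dots$ describe a run. Let $p_0$ be the element of $\mathrm{First}$, and let $T_0$ be the set of successors of the root in $\mathrm{Tok}_3$. By $\varphi_{root}$, we have $T_0\subseteq\mathrm{In}(p_0)$, and $T_0$ describes $(s_{load};0,0,0)$.

Suppose that $p_t$ satisfies $\mathrm{Do}_\tau$. Lemma 5 gives $\mathrm{In}(p_t)=T_t$. Put $T_{t+1}=\mathrm{Out}(p_t)$, and let $p_{t+1}$ be the position $y$ from that lemma. By $\varphi_{step}$, the transition $\tau$ is applicable to the configuration described by $T_t$, and $T_{t+1}$ describes the result.

The third counter of $T_t$ has value $t$, so $t\le n$. Thus some $p_t$ satisfies $\mathrm{Halt}$, and by $\varphi_{halt}$ the run has reached $s_{halt}$.

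It remains to identify the input. We have $a_0=p_0$. If $a_t=p_t$ and $t<m$, then $z_t\in\mathrm{Out}(p_t)$ has the predecessor $a_{t+1}$ in the next phase, so $a_{t+1}=p_{t+1}$ by Lemma 5. Hence the run starts with $m$ transitions $\mathit{load}$ followed by $\mathit{go}$. ∎

**Lemma 7.** *If the machine halts on $m$, then $\Phi$ and $\mathcal D_m$ have a finite model with no match of $q_\triangle$.*

*Proof.* Let $\tau_0,\dots,\tau_{r-1}$ be the halting run, including the loading part, and put $n=r+1$. Take a root and $n$ positions of each phase. Among these choose distinct $p_0,\dots,p_r$, with $p_t$ of phase $t\bmod4$. Label $p_0$ with $\mathrm{First}$, label $p_t$ with $\mathrm{Do}_{\tau_t}$ for $t<r$, and label all other positions with $\mathrm{Halt}$.

Take disjoint sets $T_0,\dots,T_r$ of $n$ tokens each, where $T_t$ has phase $t-1$ and describes the $t$-th configuration. This is possible since no counter exceeds $r$. Add the following edges:

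- a loop at $o$, edges in both directions between $o$ and each position, and edges from $o$ to $T_0$;
- for $t\le r$, edges from $p_t$ to all of $T_t$;
- for $t<r$, edges from $p_t$ to all of $T_{t+1}$ and to all of $\mathrm{Pos}_{t+1}\setminus\{p_{t+1}\}$.

Interpret $a_t$ as $p_t$ and $z_t$ as a member of $T_{t+1}$. Each sentence of $\Phi$ and each fact of $\mathcal D_m$ holds by construction.

Positions have no loops. Two distinct positions with a common token are $p_t$ and $p_{t+1}$ for some $t$. The edge from $p_t$ to $p_{t+1}$ was omitted. There is no edge back either, since the positions that are successors of $p_{t+1}$ have phase $t+2\not\equiv t \pmod 4$. ∎

**Theorem 8.** *There is an ontology in $\mathcal{ALCOI}$ with $\mathrm{Half}$, using one binary predicate and one nominal, for which it is undecidable whether a given database entails $q_\triangle$. This holds over finite, finitely branching and arbitrary models. Over finite and finitely branching models, it also holds for $\mathcal{ALCOIQ}$ with $\mathsf S$, for every Presburger-definable $S$ that is not periodic.*

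*Proof.* Replace the balance conditions of $\Phi$ as in Lemma 3. If the machine halts on $m$, a padding of the model from Lemma 7 is a finite countermodel. If it does not, then by Lemma 6 there is no finitely branching countermodel.

Over arbitrary models, $\mathrm{Half}$ compares cardinal numbers. We then add the requirement

$$\mathrm{Half}[\mathrm{Pad}]\wedge\neg\,\mathrm{Half}[\mathrm{Pad}\vee O]$$

at every element to which a balance condition applies. The padding from Lemma 3(1) satisfies it, since each such element has $o$ as a successor. No element with infinitely many successors satisfies it, since moving one element between two infinite sets changes neither cardinality. Our proofs use finite branching only at these elements. ∎

### 3.3 Arbitrary cyclic queries

We next show that any cycle in a query can take over the role of the triangle.

**Theorem 9.** *For every cyclic UCQ $Q$ there is an ontology in $\mathrm{GF}^2$ with $\mathrm{Half}$ and one nominal, for which it is undecidable whether a given database finitely entails $Q$. The quantifier $\mathrm{Half}$ may be replaced by threshold counting together with $\mathsf S$, for any Presburger-definable $S$ that is not periodic.*

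*Proof.* Replace each disjunct of $Q$ by its core, and remove redundant disjuncts. Now every endomorphism of a disjunct is an automorphism, and no disjunct maps homomorphically to another one. Some disjunct $q$ has a cycle in its Gaifman graph. Let $v_1,\dots,v_\ell$ be a shortest one, so that $\ell\ge3$ and the cycle has no chords.

We assume that $Q$ shares no predicate with $\Phi$. Let $q_v(x)$ be the conjunction of the atoms of $q$ that mention only $v$. Let $q_{uv}(x,y)$ be the conjunction of those that mention both $u$ and $v$.

The plan is to split each token into a chain of $\ell-2$ tokens, and to represent each variable off the cycle by a single element. Take a fresh predicate $V_v$ for each variable $v$ of $q$, and write $V_i$ for $V_{v_i}$. We obtain $\Phi_Q$ by adding the following sentences to $\Phi$.

**($\psi_{sort}$)** The sets $V_v$ are pairwise disjoint. The set $V_1$ consists of the positions of even phase, and $V_2$ of those of odd phase. The sets $V_3,\dots,V_\ell$ partition the tokens.

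**($\psi_{chain}$)** For $3\le i<\ell$, the edges between $V_i$ and $V_{i+1}$ are symmetric and form a perfect matching. Matched tokens agree on all predicates $\mathrm{Tok}_c$, $\mathrm{St}_s$ and $\mathrm{Cnt}_j$. To express the matching, give every token the successor $o$, and state $\#[V_{i+1}]=\#[O]$ on $V_i$ and $\#[V_i]=\#[O]$ on $V_{i+1}$.

**($\psi_{ends}$)** A token that is a successor of $o$ or of an element of $V_1$ lies in $V_\ell$. A token that is a successor of an element of $V_2$ lies in $V_3$.

**($\psi_{const}$)** For $v$ off the cycle, all elements of $V_v$ are successors of $o$, and $\#[V_v]=\#[O]$ holds at $o$.

**($\psi_{atoms}$)** For all $v$, we have $V_v(x)\to q_v(x)$. For distinct $u,v$ on the cycle, we have $E(x,y)\wedge V_u(x)\wedge V_v(y)\to q_{uv}(x,y)$. For $v$ off the cycle and $u$ adjacent to $v$, we have $V_u(x)\to\exists y\,(q_{uv}(x,y)\wedge V_v(y))$.

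We also weaken $\varphi_{recv}$. For a token of phase $c$, it now applies only in $V_\ell$ if $c+1$ is even, and only in $V_3$ if $c+1$ is odd. In the database, each $z_t$ is replaced by a chain of tokens of the same phase, one in each of $V_3,\dots,V_\ell$. The names $a_t$ and $a_{t+1}$ are attached to the ends prescribed by $\psi_{ends}$.

Suppose first that there is a finite countermodel. By $\psi_{chain}$, its tokens form disjoint chains with one member in each of $V_3,\dots,V_\ell$. Merge every chain into one token, and keep only the edges that leave the root or a position. By $\psi_{ends}$, the root and each position have at most one successor in any chain, so their counts do not change. The result is a model of $\Phi$ and $\mathcal D_m$.

A triangle in this model comes from an element of $V_1$, an adjacent element of $V_2$, and a chain whose ends are attached to them. Assign $v_1,\dots,v_\ell$ to these elements, and assign each other variable $v$ to the unique element of $V_v$. Since the cycle has no chords, $\psi_{atoms}$ makes this a match of $q$. So there is no triangle, and the machine halts by Lemma 6.

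Conversely, suppose that the machine halts. Take the model from Lemma 7 and split each token into a chain, attaching the incoming edges as $\psi_{ends}$ prescribes. Add one element for each variable off the cycle, and add the edges required by $\psi_{chain}$ and $\psi_{const}$. Finally add exactly those facts over the signature of $Q$ that $\psi_{atoms}$ demands. This gives a finite model of $\Phi_Q$ and of the database.

Sending $V_v$ to $v$ defines a map $f$ that preserves all facts over the signature of $Q$. Suppose that $g$ is a match of some disjunct. Then $f\circ g$ maps that disjunct to $q$. Hence the disjunct is $q$, and $f\circ g$ is an automorphism. Composing $g$ with the inverse of this automorphism, we obtain a match that sends each $v$ into $V_v$.

Under this match, consecutive variables of the cycle go to elements joined by $E$. So $v_3,\dots,v_\ell$ go to one chain, while $v_1$ and $v_2$ go to two adjacent positions attached to it. This yields a match of $q_\triangle$ in the model from Lemma 7, a contradiction.

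An application of Lemma 3 completes the proof. ∎

## 4 Positive results

We now show that the cycle in the query, the nominal and the inverse roles were all needed.

**Theorem 10.** *Finite entailment is decidable (a) for acyclic UCQs and arbitrary ontologies, and (b) for arbitrary UCQs and scalable ontologies.*

Theorems 9 and 10(a) together classify all queries.

**Corollary 11.** *Let $Q$ be a fixed UCQ. Finite entailment of $Q$ from a given ontology and database is decidable if and only if $Q$ is acyclic.*

**Theorem 12.** *Finite entailment of UCQs for forward ontologies is 2ExpTime-complete.*

Throughout this section, $n$ bounds the numbers of atoms and of variables in each disjunct of $Q$.

### 4.1 Acyclic queries and scalable ontologies

*Proof of Theorem 10.* We prove (a) for slightly more general queries. They may contain individual names, and only the atoms between variables have to form a forest.

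Introduce a nominal $O_a$ for each name $a$. An atom $R(x,a)$ becomes $\exists y\,(R(x,y)\wedge O_a(y))$, and other atoms with names are treated similarly. By the usual rolling-up from the leaves, each tree of variables becomes a $\mathrm{GF}^2$ formula $\psi(x)$, and it has a match iff $|\psi|\ge1$. Ground atoms can be written in the same form. Thus "the database holds and the query fails" is a Boolean combination of global constraints, and Theorem 1 applies.

For (b), consider all CQs obtained from disjuncts of $Q$ by identifying variables and by replacing variables with names from the database. Let $Q'$ be the union of those in which the atoms between variables form a forest. Clearly $Q'$ implies $Q$. By (a), it suffices to turn a finite countermodel $\mathcal M$ for $Q'$ into one for $Q$.

A *$k$-fold cover* of $\mathcal M$ is a structure with a $k$-to-one map onto $\mathcal M$ that preserves 1-types and loops, and maps the neighbours of each element bijectively to the neighbours of its image, preserving the facts on each edge. Such a map preserves all $\mathrm{GF}^2_{pres}$ formulae and multiplies every term $|\psi|$ by $k$. Hence covers preserve scalable ontologies. Iterating the pumping construction from the full version of [4] gives a finite cover $\mathcal G$ of girth greater than $n+1$.

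Let $H$ be the set of named elements of $\mathcal M$. For each edge $\{a,b\}$ of the Gaifman graph that is not contained in $H$, add a fresh copy of $\mathcal G$ and choose in it an edge $\{a',b'\}$ above $\{a,b\}$. Replace these two edges by $\{a,b'\}$ and $\{a',b\}$, carrying the same facts. The result $\mathcal N$ is again a cover of $\mathcal M$, and it still satisfies the database.

A cycle of $\mathcal N$ that is not contained in $H$ either stays in one copy of $\mathcal G$ or crosses one from $a'$ to $b'$. In both cases it is longer than $n$. So a match of $Q$ in $\mathcal N$ would give a match of $Q'$ in $\mathcal N$, and hence in $\mathcal M$. ∎

### 4.2 Frames for forward ontologies

The rest of the section proves Theorem 12. "Exponential" means $2^{\mathrm{poly}}$ in the size of the input.

The *label* of a pair $(a,b)$, where $a=b$ is allowed, is the set of predicates $R$ with $R(a,b)$. If it is non-empty, we now call $b$ a *successor* of $a$. The *degree* of $a$ is the vector that counts its successors by label and 1-type. After naming every subformula by a fresh predicate, a forward ontology says two things:

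- the degree of each element of 1-type $\pi$ satisfies a Boolean combination $\Lambda_\pi$ of linear constraints;
- the vector that counts the elements of each 1-type satisfies $\Gamma$.

We rewrite each of these conditions by fixing the truth values of its constraints, fixing residues for congruences, and adding slack variables. It becomes a union of exponentially many systems of equations. Each system has polynomially many rows, exponentially many columns, and entries of exponential magnitude. The offsets in Proposition 2 therefore have exponential norm.

Let $H$ be a finite set. A *pattern* over $H$ is a CQ with at most $n$ atoms and a distinguished root variable. Its atoms between variables form a tree directed away from the root, with parallel atoms allowed. Elements of $H$ may occur as second arguments of binary atoms. A *profile* is a pair consisting of a 1-type and a set of patterns.

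A *frame* consists of the following data.

1. One of the systems $A\bar x=\bar c$ for $\Gamma$, with a solution $\bar b$ within the bound of Proposition 2.
2. A set $\Pi$ of 1-types such that some solution $\bar p$ of $A\bar p=\bar0$ over $\mathbb N$ is positive on exactly those 1-types that lie in $\Pi$.
3. A structure $\mathcal H$ that satisfies the database and has exactly $\bar b(\pi)$ elements of each 1-type $\pi\notin\Pi$. The size of its universe $H$ is at most $\|\bar b\|_1+1$ plus the number of names.
4. For each $h\in H$, a profile over $H$ with the 1-type of $h$.
5. A set $\Omega$ of patterns over $H$.

We fix an exponential number $\Delta$, large enough to bound the offsets from Proposition 2 for all systems for the $\Lambda_\pi$. This includes the systems obtained when up to $|H|$ successors are fixed and moved to the right-hand side.

A *star* over a set $\Theta$ of profiles describes the successors of one element. It assigns a possibly empty label to each $h\in H$. It also has at most $\Delta$ *slots*, each with a non-empty label and a profile from $\Theta$. Given a 1-type $\pi$, a star *yields* a pattern if the following hold.

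- The unary atoms at the root of the pattern belong to $\pi$.
- For each atom $R(x,h)$ at the root, $R$ is in the label of $h$.
- For each child $y$ of the root, some slot or element of $H$ has a label containing all predicates from the root to $y$, and a profile containing the subpattern rooted at $y$.

The star *fits* a profile $(\pi,P)$ if the degree that it describes satisfies $\Lambda_\pi$ and all patterns that it yields belong to $P$.

Given a frame, let $\Theta$ be the greatest set of profiles $(\pi,P)$ with $\pi\in\Pi$ and $P\subseteq\Omega$ in which every member has a fitting star over $\Theta$.

A *folding* of a disjunct of $Q$ is a substitution of variables and elements of $H$ for its variables that turns it into a union of parts with no variables in common. Each part must be either a pattern from $\Omega$, or a pattern from the profile of some $h\in H$ with $h$ substituted for its root. The frame is *good* if:

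- **(G1)** the profile of each $h\in H$ has a fitting star over $\Theta$ whose labels on $H$ are those of the pairs $(h,h')$ in $\mathcal H$;
- **(G2)** each 1-type from $\Pi$ occurs in $\mathcal H$ or in $\Theta$;
- **(G3)** no disjunct of $Q$ has a folding.

### 4.3 Correctness

**Lemma 13.** *If there is a finite countermodel, then there is a good frame.*

*Proof.* Let $\mathcal M$ be a finite countermodel. Its 1-type counts, with suitable slack values, solve one of the systems for $\Gamma$. Write this solution as $\bar b+\bar p$ by Proposition 2, and let $\Pi$ be the set of 1-types on which $\bar p$ is positive.

Let $H$ consist of the named elements, the elements whose 1-types are outside $\Pi$, and one arbitrary element. Let $\mathcal H$ be the induced substructure. Give each element of $\mathcal M$ the profile formed by its 1-type and all patterns true at it. Let $\Omega$ be the set of patterns true somewhere in $\mathcal M$.

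Consider any element of $\mathcal M$. Keep all its successors in $H$. Apply Proposition 2 to the vector that counts its other successors, and discard the periodic part. At most $\Delta$ of these successors remain, and the degree still satisfies $\Lambda_\pi$. Every pattern yielded by the resulting star is true at the element, so the star fits its profile.

It follows that the profiles of all elements outside $H$ belong to $\Theta$, and that (G1) and (G2) hold. A folding would give a match in $\mathcal M$, because its parts have no variables in common. So (G3) holds as well. ∎

**Lemma 14.** *If there is a good frame, then there is a finite countermodel.*

*Proof.* Fix a fitting star for each member of $\Theta$, and one as in (G1) for each element of $H$. We build an infinite forest, merge its elements to make it finite, and then repair the global counts.

*The forest.* A *path* of length $k\ge0$ is a sequence $\rho_0j_1\rho_1\cdots j_k\rho_k$. Here $\rho_0\in H\cup\Theta$, each $j_i$ is a slot in the star of $\rho_{i-1}$, and $\rho_i\in\Theta$ is the profile of that slot. We identify $h\in H$ with the corresponding path of length 0.

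The structure $\mathcal F$ has all paths as its elements. A path ending in $\rho$ has the 1-type of $\rho$. Its successors are its one-step extensions and elements of $H$, with the labels given by the star of $\rho$. By induction on the height of a pattern, every pattern true at this path belongs to the profile associated with $\rho$.

Suppose that a disjunct has a match in $\mathcal F$. Replace the variables sent to $H$ by their values, and identify variables with equal images. Outside $H$, every element has at most one predecessor and there are no directed cycles. So the remaining variables form directed trees, and an atom from $H$ can enter such a tree only at its root and only from one element.

Group each $h\in H$ with the atoms that have $h$ as their first argument and with the trees entered from $h$. This gives a pattern true at $h$. Each remaining tree is a pattern true outside $H$, so it belongs to $\Omega$. We have found a folding, contrary to (G3). Hence $Q$ has no match in $\mathcal F$.

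*Merging.* Merge two paths if both have length at least $2n$, their lengths are congruent modulo $n+1$, and they have the same suffix of length $n$. This equivalence is compatible with extending paths, and it has finitely many classes. Let $\mathcal N$ be the quotient. Different slots of an element still lead to different successors, so all degrees are preserved. Hence $\mathcal N$ satisfies all $\Lambda_\pi$ and the database.

Suppose that a disjunct has a match in $\mathcal N$. Remove $H$ from its image, and let $Y$ be a connected component of what remains, so that $|Y|\le n$. We map $Y$ into $\mathcal F$, preserving 1-types, edges inside $Y$, and edges between $Y$ and $H$. There are two cases.

- Some member of $Y$ has length at most $n$. Then all members have length below $2n$, none of them was merged, and we use the identity.
- All members of $Y$ have length above $n$. Then no edge enters $Y$ from $H$. Each edge increases the length by one modulo $n+1$, and cycles in $Y$ have at most $n$ edges. So we can assign heights in $\{0,\dots,n-1\}$ to the members of $Y$ such that each edge increases the height by one. Send a member of height $j$ to its suffix of length $j$. This suffix is a path starting in $\Theta$, and the map preserves last entries and one-step extensions.

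These maps, with the identity on $H$, turn the match into a match in $\mathcal F$. This is impossible, so $Q$ has no match in $\mathcal N$.

*The global counts.* The structure $\mathcal N$ has exactly $\bar b(\pi)$ elements of each 1-type $\pi\notin\Pi$. By (G2), it has at least one element of each 1-type in $\Pi$.

To *clone* an element, add a new one with the same 1-type, the same successors and labels, and no predecessors. Cloning preserves all degrees. It creates no match, since the new structure maps homomorphically to the old one.

Choose $k$ so large that, for every $\pi\in\Pi$, the number $\bar b(\pi)+k\bar p(\pi)$ is at least the number of elements of 1-type $\pi$ in $\mathcal N$. Clone elements until these numbers are reached. Since $A(\bar b+k\bar p)=\bar c$, the result satisfies $\Gamma$. ∎

### 4.4 Complexity analysis

The set $H$ has exponential size, so there are exponentially many patterns up to renaming. A frame, a profile and a star each have a description of exponential length, so there are doubly exponentially many of each. The condition on $\Pi$ is checked by linear programming.

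For each frame, we compute $\Theta$ by repeatedly deleting profiles without a fitting star. We then check (G1)–(G3) by exhaustive search. All of this takes doubly exponential time, and Lemmas 13 and 14 show that the algorithm is correct.

For the lower bound, CQ entailment is 2ExpTime-hard for $\mathcal{ALCO}$ [14], whose ontologies are forward. Finite and unrestricted entailment coincide for $\mathcal{ALCO}$, since it embeds into the guarded fragment with constants [3]. This proves Theorem 12. ∎

## 5 Concluding remarks

We have determined when query entailment is decidable for guarded two-variable logic with unmixed local and global Presburger constraints. In general it is undecidable, although finite satisfiability is decidable. One nominal, inverse roles, the comparison of two counts and one cycle in the query are enough for this. Finite entailment becomes decidable for acyclic queries, for scalable global constraints, and for ontologies without inverse roles.

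Our negative results cover every Presburger quantifier that is not periodic. We have not studied modulo counting in combination with nominals and inverse roles. We also make no claim about the exact complexity in Theorem 10, where we use the algorithm of [6] as a black box.

## References

1. F. Baader. A new description logic with set constraints and cardinality constraints on role successors. FroCoS, 2017.
2. F. Baader, B. Bednarczyk, S. Rudolph. Satisfiability and query answering in description logics with global and local cardinality constraints. ECAI, 2020. arXiv:2002.06072.
3. V. Bárány, G. Gottlob, M. Otto. Querying the guarded fragment. *Log. Methods Comput. Sci.*, 2014.
4. B. Bednarczyk, M. Orłowska, A. Pacanowska, T. Tan. On classical decidable logics extended with percentage quantifiers and arithmetics. FSTTCS, 2021. Full version: arXiv:2106.15250.
5. M. Benedikt, E. V. Kostylev, T. Tan. Two variable logic with ultimately periodic counting. ICALP, 2020.
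6. M. Benedikt, C.-H. Lu, A. Perry, T. Tan. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108, 2026.
7. M. Benedikt, C.-H. Lu, T. Tan. Analysis of logics with arithmetic. arXiv:2508.03574, 2025.
8. B. Glimm, I. Horrocks, U. Sattler. Unions of conjunctive queries in SHOQ. KR, 2008.
9. B. Glimm, Y. Kazakov, C. Lutz. Status QIO: an update. DL, 2011.
10. T. Gogacz, V. Gutiérrez-Basulto, Y. Ibáñez-García, J. C. Jung, F. Murlak. On finite and unrestricted query entailment beyond SQ with number restrictions on transitive roles. arXiv:2010.11503, 2020.
11. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *J. ACM*, 2007.
12. C.-H. Lu, T. Tan. On two-variable guarded fragment logic with expressive local Presburger constraints. arXiv:2206.13731, 2022.
13. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
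14. N. Ngo, M. Ortiz, M. Šimkus. Closed predicates in description logics: results on combined complexity. KR, 2016.
15. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA, 1991.
16. I. Pratt-Hartmann. Data-complexity of the two-variable fragment with counting quantifiers. *Inf. Comput.*, 2009.
17. R. Rosati. The limits of querying ontologies. ICDT, 2007.
18. S. Rudolph, B. Glimm. Nominals, inverses, counting, and conjunctive queries or: why infinity is your friend! *J. Artif. Intell. Res.*, 2010.
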